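\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Stars and bars, one letter at a time: a short proof of the
Erd\H{o}s--Ko--Rado theorem for multisets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uredi, Gerbner and Vizer proved that for $n\ge 2k-t$ a $t$-intersecting
family of $k$-multisets of an $n$-set is no larger than the largest
$t$-intersecting family of $k$-subsets of an $(n+k-1)$-set. We give a short
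elementary proof which works for every $n$. The bound is sharp whenever
$n\ge k+1$.
\end{abstract}

\section{Introduction}

\subsection{Diameter and intersection}

An isodiametric problem asks how large a subset of a metric space can be if its
diameter is prescribed. For the discrete cube the answer was found by
Kleitman~\cite{Kl}. Two $k$-sets, or two $k$-multisets, with $s$ common elements
are at $\ell_1$ distance $2(k-s)$. So for these objects a bound on the diameter is
the same as a lower bound on all pairwise intersections.

\subsection{Intersection theorems for sets}

A family of sets is \emph{$t$-intersecting} if any two members share at least $t$
elements. Erd\H{o}s, Ko and Rado~\cite{EKR} found the largest such subfamily of
$\binom{[N]}{k}$ when $N$ is large. Ahlswede and Khachatrian settled every case.

\begin{theorem}[\cite{AK}]\label{thm:AK}
Let $1\le t\le k\le N$ and
$\cA_r=\{A\in\binom{[N]}{k}: |A\cap[t+2r]|\ge t+r\}$.
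The maximum size of a $t$-intersecting subfamily of $\binom{[N]}{k}$ is
\[
AK(N,k,t):=\max_{r\ge 0}|\cA_r|.
\]
If $N>2k-t$, the maximum is attained at the least $r\ge0$ satisfying
\begin{equation}\label{eq:r}
N\ge (k-t+1)\Bigl(2+\frac{t-1}{r+1}\Bigr).
\end{equation}
\end{theorem}

As in~\cite{FGV}, this theorem serves only to evaluate the maximum for sets. It
plays no part in the passage from multisets to sets.

\subsection{Multisets as vectors, notation}

Let $\NN=\{0,1,2,\dots\}$. For integer vectors $x,y$ of the same length, write $|x|$
for the sum of the entries of $x$, and $x\cap y$ for the coordinatewise minimum.

\begin{defn}
A \emph{$k$-multiset} of $[n]$ is a vector $x\in\NN^n$ with $|x|=k$. Its entries are
its \emph{multiplicities}, and its \emph{support} is $\{i:x_i>0\}$. A family
$\cF\subseteq\ZZ^d$ is \emph{$t$-intersecting} if $|x\cap y|\ge t$ for all $x,y\in\cF$.
\end{defn}

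Sets are identified with words in the letters $0$ and $1$, and for them the two
meanings of $t$-intersecting agree. It helps to picture the entry $x_i$ of a
multiset as a column of $x_i$ cells.

\subsection{Earlier work on $t$-intersecting multisets}

Brockman and Kay~\cite{BK} conjectured that for large $n$ a $t$-intersecting family
of $k$-multisets of $[n]$ has at most $\binom{n+k-t-1}{k-t}$ members. Meagher and
Purdy~\cite{MP} proposed the range $n\ge t(k-t)+2$ and proved the case $t=1$.
F\"uredi, Gerbner and Vizer obtained the remaining cases from the following theorem.

\begin{theorem}[\cite{FGV}]\label{thm:FGV}
Let $1\le t\le k$ and $n\ge 2k-t$. Every $t$-intersecting family of $k$-multisets of
$[n]$ has at most $AK(n+k-1,k,t)$ members.
\end{theorem}

They compress the family until the supports themselves are $t$-intersecting, and
then count the members according to their supports. The compression is carried out
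in two ways: by centering systems of intervals, and by shrinking a kernel one cell
at a time. Meagher and Purdy~\cite{MP2} used the second of these to describe the
extremal families. We know of no earlier proof for general $t$ that takes a
different route.

\subsection{The main result: multisets can be traded for sets}

\begin{theorem}\label{thm:main}
Let $1\le t\le k$ and $n\ge1$. For every $t$-intersecting family $\cF$ of
$k$-multisets of $[n]$ there is a $t$-intersecting family
$\cG\subseteq\binom{[n+k-1]}{k}$ with $|\cG|=|\cF|$. In particular,
\[
|\cF|\le AK(n+k-1,k,t).
\]
\end{theorem}

This is Theorem~\ref{thm:FGV} without the hypothesis $n\ge 2k-t$. The proof is
guided by the classical stars and bars bijection
\[
(x_1,\dots,x_n)\longmapsto 1^{x_1}\,0\,1^{x_2}\,0\cdots0\,1^{x_n}
\]
between $k$-multisets of $[n]$ and $k$-subsets of $[n+k-1]$. The word can be produced
one letter at a time. If the first column is nonempty, remove a cell from it and
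write $1$. If it is empty, write $0$ and move the other columns one place to the
left. Only the moving of columns can damage an intersection, so we let a shifting
operation do the moving. No kernel, termination argument or counting is needed.
The whole proof consists of Lemma~\ref{lem:shift} and Section~\ref{sec:main}.

The compression theorem of~\cite{FGV} is therefore not required for the bound.
It is of independent interest, and in Section~\ref{sec:kernel} we show that it too
follows quickly from the same lemma.

\begin{theorem}[\cite{FGV}]\label{thm:kernel}
Let $1\le t\le k$ and $n\ge 2k-t$. Let $\cF$ be a $t$-intersecting family of
$k$-multisets of $[n]$ with all multiplicities at most $h$. Then there is a family of
$|\cF|$ $k$-multisets of $[n]$, again with all multiplicities at most $h$, whose
supports are $t$-intersecting.
\end{theorem}

\subsection{Warm up: exchanging two columns}

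Fix coordinates $i\ne j$, and let $x^*$ be the vector $x$ with these two entries
exchanged. The \emph{shift} $c_{i,j}$ acts on a finite family $\cF\subseteq\ZZ^d$ by
simultaneously replacing $x$ with $x^*$ for every $x\in\cF$ such that
\[
x_i<x_j\qquad\text{and}\qquad x^*\notin\cF.
\]
For sets this is the shifting of~\cite{EKR}. For multisets both the operation and
the next lemma appear in the introduction of~\cite{FGV}, where they are set aside
after yielding only a threshold for $n$ of order $kt\log k$. We include a proof.

\begin{lemma}\label{lem:shift}
For every integer $t$, the shift $c_{i,j}$ turns a $t$-intersecting family into a
$t$-intersecting family of the same size.
\end{lemma}

\begin{proof}
The new vectors are distinct and lie outside $\cF$, so the size is unchanged. Since
$|x^*\cap y^*|=|x\cap y|$, we need only consider $x,y\in\cF$ such that $x$ is replaced
and $y$ is not. If $y^*\in\cF$, then $|x^*\cap y|=|x\cap y^*|\ge t$. Otherwise
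$y_i\ge y_j$, so $g(u)=\min(u,y_i)-\min(u,y_j)$ is nondecreasing, and
$|x^*\cap y|-|x\cap y|=g(x_j)-g(x_i)\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We work with vectors $(w;x)$, where $w$ is the word written so far and $x$ consists
of the $n$ columns. Let $z(w)$ be the number of zeros in $w$, and put
\[
X_\ell=\bigl\{(w;x)\in\{0,1\}^\ell\times\NN^n:\ |w|+|x|=k,\ \
x_i=0\text{ whenever }i>n-z(w)\bigr\}.
\]
Then $X_0$ is the set of $k$-multisets of $[n]$. Every member of $X_{n+k-1}$ has $x=0$,
because either $|w|=k$ or $z(w)\ge n$. So $X_{n+k-1}$ is a copy of
$\binom{[n+k-1]}{k}$. It is therefore enough to turn a $t$-intersecting family in
$X_\ell$ into a $t$-intersecting family of the same size in $X_{\ell+1}$.

\medskip
\emph{Step 1: write a letter.} Replace each member $(w;x)$ by
\[
(w1;\,x_1-1,x_2,\dots,x_n)\ \text{ if }x_1>0,\qquad
(w0;\,0,x_2,\dots,x_n)\ \text{ if }x_1=0.
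\]
This just gives the bottom cell of the first column a coordinate of its own. The
map is injective, and it preserves the size of every member and of every
intersection.

\medskip
\emph{Step 2: shift.} Apply $c_{1,2},c_{2,3},\dots,c_{n-1,n}$ to the whole family, in
this order. The indices refer to the $n$ columns, so the words do not change. By
Lemma~\ref{lem:shift} the family keeps its size and remains $t$-intersecting.

\medskip
It remains to see that every member now lies in $X_{\ell+1}$.

A member whose word ends in $1$ is in $X_{\ell+1}$ already after Step~1, since
$z(w1)=z(w)$. It stays there, because these shifts never move the last nonempty
column to the right.

The members whose word ends in $0$ \emph{all} have column $1$ empty after Step~1.
Suppose that they all have column $i$ empty just before $c_{i,i+1}$ is applied. If
one of them has column $i+1$ nonempty, then the exchanged vector has the same word
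and has column $i$ nonempty. So it is not in the family, and the exchange takes
place. Thus in all these members the empty column moves from position $i$ to
position $i+1$ (trivially so if both columns are empty). By induction, Step~2 turns
$(w0;\,0,x_2,\dots,x_n)$ into $(w0;\,x_2,\dots,x_n,0)$. This vector is in $X_{\ell+1}$,
since $(w;x)\in X_\ell$ and $z(w0)=z(w)+1$. \qed

\begin{remark}
Here is the process for an intersecting family with $n=3$ and $k=2$.
\[
\begin{array}{c|rrr}
\ell=0&(1,1,0)&(0,2,0)&(0,1,1)\\
\ell=1&(1;1,0,0)&(0;2,0,0)&(0;1,1,0)\\
\ell=2&(11;0,0,0)&(01;1,0,0)&(01;0,1,0)\\
\ell=3&(110;0,0,0)&(011;0,0,0)&(010;1,0,0)\\
\ell=4&(1100;0,0,0)&(0110;0,0,0)&(0101;0,0,0)
\end{array}
\]
Plain stars and bars would send the first and third multisets to the disjoint sets
$1010$ and $0101$.
\end{remark}

\section{Proof of Theorem~\ref{thm:kernel}}\label{sec:kernel}

Among the $t$-intersecting families of $|\cF|$ $k$-multisets of $[n]$ with
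multiplicities at most $h$, choose $\cH$ minimizing
$\sum_{x\in\cH}(x_1^2+\dots+x_n^2)$.

Fix $i\neq j$. For $x\in\cH$ with $x_i\ge x_j+2$, let $x'$ be obtained by changing
$(x_i,x_j)$ to $(x_j+1,x_i-1)$. We claim that $x'\in\cH$. Subtract $1$ from the $i$th
entry of every member, which gives a $(t-1)$-intersecting family in $\ZZ^n$. Apply
$c_{j,i}$, and add the $1$ back. By Lemma~\ref{lem:shift} the result is a
$t$-intersecting family of the same size. It arises from $\cH$ by replacing $x$ with
$x'$ whenever $x_i\ge x_j+2$ and $x'\notin\cH$. Each replacement keeps the entries
between $0$ and $h$ and lowers the sum of squares by $2(x_i-x_j-1)>0$. By minimality
there is no replacement, which proves the claim.

We finish as in the first proof in~\cite{FGV}. Suppose that for some $x,y\in\cH$ the
support of $x\cap y$ has fewer than $t$ elements, and take such a pair with $|x\cap y|$
least. Since $|x\cap y|\ge t$, there is an $i$ with $x_i,y_i\ge2$. The coordinatewise
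maximum of $x$ and $y$ has sum $2k-|x\cap y|\le n$ and has an entry at least $2$, so
there is a $j$ with $x_j=y_j=0$. For these $i,j$ the claim gives $x'\in\cH$. But
$x'\cap y$ is $x\cap y$ with its $i$th entry lowered to $1$. It has the same support and
a smaller sum, a contradiction. \qed

\section{Concluding remarks}

Put $N=n+k-1$. The condition $n\ge t(k-t)+2$ is exactly~\eqref{eq:r} with $r=0$. In
this range Theorem~\ref{thm:main} gives $|\cF|\le|\cA_0|=\binom{n+k-t-1}{k-t}$, the
bound conjectured in~\cite{MP}, for all $t$ at once.

The construction used in~\cite{FGV,MP2} for $n\ge 2k-t$ now gives the exact answer in
a wider range.

\begin{corollary}
If $1\le t\le k$ and $n\ge k+1$, then the largest $t$-intersecting family of
$k$-multisets of $[n]$ has exactly $AK(n+k-1,k,t)$ members.
\end{corollary}

\begin{proof}
For $r=\lfloor(k-t)/2\rfloor$ the right side of~\eqref{eq:r} is at most
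$2(k-t+1)+2(t-1)=2k\le N$. So by Theorem~\ref{thm:AK} some $\cA_r$ with $t+2r\le k<n$
has size $AK(N,k,t)$. The $k$-multisets whose support contains at least $t+r$ elements
of $[t+2r]$ form a $t$-intersecting family. It has $|\cA_r|$ members, because a
nonempty $S\subseteq[n]$ with $|S|\le k$ is the support of $\binom{k-1}{k-|S|}$
$k$-multisets, and equals $A\cap[n]$ for the same number of sets $A\in\binom{[N]}{k}$.
\end{proof}

For $n\le k$ the bound need not be attained: if $n=k=2$ and $t=1$, the maximum is $2$,
while $AK(3,2,1)=3$. Kova\v{c}evi\'c~\cite{Ko} conjectures the exact value when $n$ and
$k-t$ are fixed and $k$ is large, and proves it for $n=4$.

A related bound was obtained by Scott and Wilmer~\cite{SW}. Using exterior algebra,
they showed that a Bollob\'as system of pairs of $a$-sets and $b$-sets whose $a$-sets
are $t$-intersecting has at most $AK(a+b,a,t)$ pairs. Multisets give a skew system of
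this kind with $a=k$ and $b=n-1$: pair $\{(i,s):1\le s\le x_i\}$ with
$\{(i,x_i+1):i<n\}$, and order the pairs by $x_n$. This points to an algebraic approach
to Theorem~\ref{thm:main}, which the proof above does not use.

\begin{thebibliography}{9}

\bibitem{AK} R. Ahlswede and L.H. Khachatrian: \emph{The complete intersection theorem
for systems of finite sets}, European J. Combin. 18 (1997), 125--136.

\bibitem{BK} G. Brockman and B. Kay: \emph{Elementary techniques for
Erd\H{o}s--Ko--Rado-like theorems}, arXiv:0808.0774.

\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado: \emph{Intersection theorems for systems
of finite sets}, Quart. J. Math. Oxford Ser. (2) 12 (1961), 313--320.

\bibitem{FGV} Z. F\"uredi, D. Gerbner and M. Vizer: \emph{A discrete isodiametric
result: the Erd\H{o}s--Ko--Rado theorem for multisets}, European J. Combin. 48 (2015),
224--233; arXiv:1212.1071.

\bibitem{Kl} D.J. Kleitman: \emph{On a combinatorial conjecture of Erd\H{o}s},
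J. Combin. Theory 1 (1966), 209--214.

\bibitem{Ko} M. Kova\v{c}evi\'c: \emph{An isodiametric theorem and lattice
diameter-perfect codes in $A_3$}, arXiv:2607.21037.

\bibitem{MP} K. Meagher and A. Purdy: \emph{An Erd\H{o}s--Ko--Rado theorem for
multisets}, Electron. J. Combin. 18 (2011), no.~1, Paper 220.

\bibitem{MP2} K. Meagher and A. Purdy: \emph{Intersection theorems for multisets},
European J. Combin. 52 (2016), 120--135; arXiv:1504.06657.

\bibitem{SW} A. Scott and E. Wilmer: \emph{Combinatorics in the exterior algebra and
the Bollob\'as Two Families Theorem}, J. London Math. Soc. (2) 104 (2021),
1812--1839; arXiv:1907.06019.

\end{thebibliography}
\end{document}
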